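\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\langle A\rangle}
\newcommand{\erfc}{\operatorname{erfc}}
\begin{document}
\title{Sharp quantum corridors:\\ Restricted path integrals and their Ito equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the correspondence between restricted path integrals (RPI) and
Ito wave equations (WE) from Gaussian weights to corridors with general edges,
including sharp bounds on the mean-square deviation. The WE acquires one extra
coordinate, and we find exactly when it drops out. A sharp corridor gives a
coherent superposition of Gaussian measurements of complex strength
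$\kappa(1+i\eta)$, with $\eta$ Cauchy distributed. No sharp corridor, of any
shape, reproduces the Gaussian theory.
\end{abstract}

\section{Introduction}

In Mensky's theory of continuous measurements, the output selects a corridor
of paths and Feynman's integral is restricted to it \cite{Men79,Men94}. In
calculations the corridor is usually replaced by a Gaussian weight. Di\'osi
\cite{Dio88,Dio95} turned the Gaussian restricted path integral (RPI) and its
probability rule into two Ito equations: a wave equation (WE) for the state
and an equation for the output. In this Letter we obtain the WE without that
replacement (Sect.~2). We then determine when the usual equations are valid
and what replaces them for sharp corridors (Sect.~3). The main proof is given
in Sect.~4.

The Gaussian RPI has been constructed rigorously by Ichinose \cite{Ich23},
who passes to it from a sharp corridor by an approximation. Continuum limits
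are known for independent non-Gaussian meters \cite{GS04} and for general
repeated interactions \cite{AP06,BvH08,BGL18}. Sokolovski et al.\
\cite{Sok17} treated a two-level system with a hard wall on each time slice
and found quantum jumps. In all these limits the weight is a product over time
slices. A bound on the mean-square deviation ties all instants together, and
its weight is not a product. To our knowledge, the continuum limit of such
RPIs has not been found before.

\section{Selective measurements}

We set $\hbar=1$ and fix self-adjoint operators $H$ and $A$ on a separable
Hilbert space $\mathcal H$, a unit vector $\psi_0$, a duration $T$ and a
strength $\kappa>0$. Given the output $a(t)$, the Gaussian RPI weights each
path by $\exp(-\kappa\int(A-a)^2dt)$. With $dY=2\sqrt\kappa\,a\,dt$, the
normalized state and the output then obey \cite{Dio88,Dio95}
\begin{subequations}\label{diosi}
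\begin{align}
d\hat\psi&=\Big[-iH-\frac\kappa2(A-\av)^2\Big]\hat\psi\,dt
 +\sqrt\kappa\,(A-\av)\hat\psi\,d\xi,\\
dY&=2\sqrt\kappa\,\av\,dt+d\xi,
\end{align}
\end{subequations}
where $\xi$ is a standard Wiener process.\footnote{The noise in $a(t)$ thus
has the coefficient $1/(2\sqrt\kappa)$. It is printed as $1/(2\kappa)$ in
Eq.~(5b) of Ref.~\cite{Dio95}.}

\paragraph{Corridors.}
We measure deviations by a locally absolutely continuous function
$V:\R\to\R$, normalized by $\int e^{-V}dz=1$. Let $z_1,z_2,\dots$ be
independent with density $e^{-V}$. We assume that
\[
v=\E V,\qquad s^2=\E(V-v)^2,\qquad I=\E V'^2
\]
are finite, and that the total deviation
\[
S(z)=\sum_{k=1}^n\,[V(z_k)-v]
\]
has a bounded density $\lambda_n$ for some $n$, hence for all larger $n$.
Gnedenko's local limit theorem \cite[Ch.~VII]{Pet75} then says that
\begin{equation}\label{llt}
\sup_y|c_n\lambda_n(y)-\gamma_n(y)^2|\to0,\qquad
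c_n=s\sqrt{2\pi n},\quad\gamma_n(y)=e^{-y^2/(4ns^2)}.
\end{equation}
The main example is $V=|z|^r+\mathrm{const}$ with $1/2<r<\infty$. Here
$|z_k|^r$ has a gamma distribution, and $I=r^2\Gamma(2-1/r)/\Gamma(1/r)$.

Cut $[0,T]$ into $n$ slices of length $\eps=T/n$. Write the outputs as
$a_k=z_k/h$, with $h=2\sqrt{\kappa\eps/I}$. For a weight $W\in L^2(\R^n)$ the
time-sliced RPI is
\begin{equation}\label{rpi}
\mathcal UW=e^{-hA\partial_n}e^{-iH\eps}\cdots e^{-hA\partial_1}e^{-iH\eps}\,
(W\otimes\psi_0),\qquad\partial_k=\partial/\partial z_k .
\end{equation}
Inserting the spectral resolution of $A$ in every slice gives the sum over
paths $x=(x_1,\dots,x_n)$ of the Feynman amplitude times $W(z-hx)$.
Physically, $W$ is the joint wave function of $n$ pointers. The map
$\mathcal U$ is an isometry into $L^2(\R^n;\mathcal H)$.

We consider normalized weights that depend on the deviation only,
$W_n=F_n(S)$. The final state is $\psi^n=\mathcal UW_n$, and the output has
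the probability density $\|\psi^n(z)\|^2$. The choice
$F_n\propto1_{\{S\le0\}}$ is a \emph{sharp corridor}. In the main example it
admits exactly the paths with
\begin{equation}\label{ball}
\frac1n\sum_k|x_k-a_k|^r\le\Delta^r,\qquad\Delta=r^{-1/r}/h .
\end{equation}
For $r=2$ we have $\Delta^2=1/(4\kappa\eps)$, which is also the mean-square
noise of the Gaussian output (cf.~\cite{Sok17}). The Gaussian weight itself is
the case $r=2$, $F_n\propto e^{-S/2}$.

Each weight is described by its \emph{edge profile}, a unit vector in
$L^2(\R)$:
\begin{equation}\label{edge}
f_n(y)=F_n(y)\,e^{(y+nv)/2}\sqrt{\lambda_n(y)} .
\end{equation}
We use the unitary Fourier transform
$\tilde f(\eta)=(4\pi)^{-1/2}\int e^{i\eta y/2}f(y)\,dy$ and put
$\pi_n(d\eta)=|\tilde f_n(\eta)|^2d\eta$. Two conditions are imposed.
\begin{itemize}
\item[(C1)] The laws of $y/\sqrt n$ under $|f_n(y)|^2dy$ are tight.
\item[(C2)] The probability measures $\pi_n$ are tight.
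\end{itemize}
Condition (C1) says that the corridor has a definite width, to the same
relative accuracy $O(n^{-1/2})$ as the Gaussian one. Condition (C2) excludes
ever finer structure of the edge. It is automatic for monotone weights
(Corollary~\ref{mono}).

From the output we form the number $S(z)$ and the polygonal path $Y^n$, which
starts at $0$ and has the increments $\sqrt\eps\,\zeta(z_k)$, where
$\zeta=V'/\sqrt I$. For $r=2$ these increments are $2\sqrt\kappa\,a_k\eps$, as
in Eqs.~\eqref{diosi}.

\paragraph{Wave equation.}
A formal expansion shows what to expect. It gives $S(z-hx)\approx S(z)-\ell$
with
\[
\ell=2\sqrt\kappa\int x\,dY-2\kappa\int x^2dt .
\]
Although $S$ fluctuates on the scale $\sqrt n$, the shift $\ell$ is of order
one, and an edge of finite thickness resolves it. For $S(z)=y$ the weight of a
path is proportional to $e^{\ell/2}f(y-\ell)$. Ito's formula then suggests the
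following equation for a wave function $\Psi_t(y)\in\mathcal H$:
\begin{equation}\label{we}
d\Psi=\Big[-iH-\frac\kappa2(1-4\partial_y^2)A^2\Big]\Psi\,dt
+\sqrt\kappa\,(1-2\partial_y)A\,\Psi\,dY,\qquad\Psi_0(y)=f(y)\psi_0 .
\end{equation}
Here $Y$ is a standard Wiener process, whose expectation we also denote by
$\E$. The solution of Eq.~\eqref{we} is defined by Fourier transformation:
\begin{gather}
\Psi^f_t(y)=\frac1{\sqrt{4\pi}}\int\tilde f(\eta)\,e^{-i\eta y/2}\,\psi^\eta_t\,d\eta,
\label{sup}\\
d\psi^\eta=G_\eta\psi^\eta dt+L_\eta\psi^\eta dY,\qquad\psi^\eta_0=\psi_0,\label{fibre}\\
G_\eta=-iH-\frac\kappa2(1+\eta^2)A^2,\qquad L_\eta=\sqrt\kappa\,(1+i\eta)A .\nonumber
\end{gather}
Eq.~\eqref{fibre} is the Ito form of Mensky's effective Schr\"odinger equation
with $\kappa$ replaced by $\kappa(1+i\eta)$. At $\eta=0$ it is the linear form
of Eqs.~\eqref{diosi}.

We call the pair $(H,A)$ \emph{regular} if, for every real $\eta$,
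\begin{itemize}
\item[(R1)] the closure of $G_\eta$ on $\mathcal D=D(H)\cap D(A^2)$ generates a
contraction semigroup;
\item[(R2)] Eq.~\eqref{fibre} has a solution, in the weak sense
\eqref{weak} below, with $\E\|\psi_T^\eta\|^2=1$.
\end{itemize}
This holds for bounded $A$ with arbitrary $H$, and for $H=0$ with arbitrary
$A$. It also holds for the position measurement $A=q$, $H=p^2/2m+\Phi(q)$,
when $\Phi\ge0$ is $C^2$ with bounded $\Phi''$ (see Sect.~4).

Let $P_n$ be the law of $(Y^n,S,\psi^n/\|\psi^n\|)$ under
$\|\psi^n(z)\|^2dz$. For $\|f\|=1$, let $P^f$ be the law of
$(Y,y,\Psi_T^f(y)/\|\Psi_T^f(y)\|)$ under $\|\Psi_T^f(y)\|^2$ times Wiener
measure times $dy$.

\begin{theorem}
Let $(H,A)$ be regular and let the weights satisfy (C1) and (C2). Then
\[
\sup_J\Big|\int J\,dP_n-\int J\,dP^{f_n}\Big|\to0\qquad(n\to\infty).
\]
The supremum is over all measurable $J(Y,y,\varphi)$ with $|J|\le1$ that are
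$1$-Lipschitz in $Y\in C[0,T]$ and in the unit vector $\varphi$.
\end{theorem}

Thus the RPI is described by a WE that is local in time, although the
corridor is defined by a condition on the whole interval. The function $V$
enters only through the scale $h$.

For bounded $A$ we can separate state and output as in Eqs.~\eqref{diosi}.
Let $\hat\Psi=\Psi/\|\Psi\|$, normalized in $L^2(\R;\mathcal H)$, and let
$\av$ be the expectation in $\hat\Psi$. Since
$L_\eta+L_\eta^\dagger=2\sqrt\kappa A$ does not depend on $\eta$, we have
$d\|\Psi\|^2=2\sqrt\kappa\av\|\Psi\|^2dY$. Girsanov's theorem and Ito's
formula give
\begin{subequations}\label{nonlin}
\begin{align}
d\hat\Psi&=\Big[-iH-\frac\kappa2(A-\av)^2-\frac\kappa2\eta^2A^2
+i\kappa\eta\av A\Big]\hat\Psi\,dt\nonumber\\
&\qquad+\sqrt\kappa\,(A-\av+i\eta A)\hat\Psi\,d\xi,\\
dY&=2\sqrt\kappa\,\av\,dt+d\xi .
\end{align}
\end{subequations}
Here $\eta=2i\partial_y$, the equation is read in the $\eta$-representation
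(in mild form if $H$ is unbounded), and $\xi$ is a Wiener process under the
physical probability. At time $T$ the coordinate $y$ is read off with the
density $\|\hat\Psi_T(y)\|^2$.

\section{Sharp and fuzzy corridors}

By (C2), $\pi_n$ converges weakly along subsequences. We use that $\psi_T^\eta$
is mean-square continuous in $\eta$, which is shown in Sect.~4. For $H=0$ the
measurement multiplies the coherence between eigenvalues $x,x'$ of $A$ by a
factor $D(x,x')$. We write $\beta=\sqrt{\kappa T/2}\,|x-x'|$, so that
Eqs.~\eqref{diosi} give $D=e^{-\beta^2}$.

\begin{corollary}\label{mix}
In the setting of the Theorem let $\pi_n\to\pi$. For every bounded operator
$B$ and every bounded Lipschitz function $J$,
\begin{equation}\label{mixture}
\int J(Y^n)\langle\psi^n,B\psi^n\rangle\,dz\to
\int\pi(d\eta)\,\E\big[J(Y)\langle\psi_T^\eta,B\psi_T^\eta\rangle\big].
\end{equation}
If $\pi=\delta_0$, the output $Y^n$ and the final state, up to its phase,
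converge in law to those of Eqs.~\eqref{diosi}. If $\pi\ne\delta_0$, the limit
differs from Eqs.~\eqref{diosi} already for $H=0$, where
\begin{equation}\label{D}
D=\int e^{-\beta^2(1+\eta^2)}\pi(d\eta)<e^{-\beta^2}\qquad(\beta>0).
\end{equation}
\end{corollary}

\begin{proof}
Eq.~\eqref{mixture} follows from the Theorem and Plancherel's formula. If
$\pi=\delta_0$, then
\[
\E\|\Psi_T^{f_n}-f_n\psi_T^0\|^2=\int\pi_n(d\eta)\,\E\|\psi^\eta_T-\psi^0_T\|^2\to0 .
\]
For $H=0$ we have $\psi_T^\eta=e^{(1+i\eta)\ell(A)/2}\psi_0$ with
$\ell(A)=2\sqrt\kappa AY_T-2\kappa TA^2$. A Gaussian integral gives
Eq.~\eqref{D}.
\end{proof}

So, when $y$ is discarded, $\eta$ acts as a random constant. The non-selective
evolution is the $\pi$-average of the usual master equation evolutions with
strength $\kappa(1+\eta^2)$.

The Gaussian weight has $f_n=\sqrt{\lambda_n}$. By Eq.~\eqref{llt}, its overlap
with any fixed translate tends to $1$, so $\pi_n\to\delta_0$. The result of
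Refs.~\cite{Dio88,Dio95} is therefore a special case.

For a sharp corridor, Eqs.~\eqref{llt} and \eqref{edge} and dominated
convergence give $f_n\to f$ in $L^2$, where
\begin{equation}\label{cauchy}
f(y)=e^{y/2}1_{\{y\le0\}},\qquad\tilde f(\eta)=\frac1{\sqrt\pi\,(1+i\eta)} .
\end{equation}
Hence (C1) and (C2) hold, and we obtain the following.

\begin{corollary}\label{sharp}
Let $(H,A)$ be regular. For every $V$, and in particular for the corridors
\eqref{ball} with $1/2<r<\infty$, the sharp RPI has the same continuum limit
$P^f$:
\begin{equation}\label{sharpsol}
\Psi_T(y)=\frac1{2\pi}\int\frac{e^{-i\eta y/2}}{1+i\eta}\,\psi_T^\eta\,d\eta .
\end{equation}
The limit of $\pi_n$ is the standard Cauchy law.
\end{corollary}

The sharp and the Gaussian corridors are the two extreme monotone ones.

\begin{corollary}\label{mono}
Let $F_n\ge0$ be nonincreasing and satisfy (C1). Then (C2) holds, and for
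every limit $\pi$ and every $\beta>0$,
\[
\erfc\beta\le D\le e^{-\beta^2}.
\]
The lower bound is attained only by the Cauchy law, the upper bound only by
$\delta_0$.
\end{corollary}

\begin{proof}
For $\tau>0$, monotonicity gives
\[
f_n(y)\ge e^{-\tau/2}\big[\lambda_n(y)/\lambda_n(y+\tau)\big]^{1/2}f_n(y+\tau).
\]
By Eq.~\eqref{llt} the bracket tends to $1$ uniformly on $|y|\le R\sqrt n$,
for any $R$. With (C1) we get
\[
\liminf_n\int\cos(\eta\tau/2)\,\pi_n(d\eta)
=\liminf_n\int f_n(y)f_n(y+\tau)\,dy\ge e^{-\tau/2}.
\]
The truncation inequality for characteristic functions and Fatou's lemma give
(C2). Every limit $\pi$ is symmetric, because $f_n$ is real, and its
characteristic function obeys $\hat\pi(\tau)\ge e^{-|\tau|}$.

Let $\ell$ be normal with mean $-4\beta^2$ and variance $8\beta^2$. Then
$\E e^{(1+i\eta)\ell/2}=e^{-\beta^2(1+\eta^2)}$, so
\[
D=\E\big[e^{\ell/2}\hat\pi(\ell/2)\big]\ge\E\min(1,e^\ell)=\erfc\beta .
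\]
Equality holds exactly when $\hat\pi(\tau)=e^{-|\tau|}$ for all $\tau$. The
upper bound is Eq.~\eqref{D}.
\end{proof}

A different shape of the corridor cannot remove the discrepancy.

\begin{proposition}
Let $H=0$. Take any family of sets $\alpha$ of paths, with any measure
$d\alpha$ for which the sharp RPI conserves probability. Then
\[
D(x,x')+D(x',x'')-D(x,x'')\le1 .
\]
For equidistant eigenvalues with $e^{-\kappa T(x-x')^2/2}=2^{-1/3}$, one of the
three factors differs from its Gaussian value by more than $0.06$.
\end{proposition}

\begin{proof}
Only constant paths contribute. Let $1_x(\alpha)$ indicate that the constant
path $x$ lies in $\alpha$. Conservation of probability means
$\int1_x\,d\alpha=1$, and $D(x,x')=\int1_x1_{x'}\,d\alpha$. Now integrate the
inequality $1_x1_{x'}+1_{x'}1_{x''}-1_x1_{x''}\le1_{x'}$. The Gaussian values
give $2\cdot2^{-1/3}-2^{-4/3}>1.19$.
\end{proof}

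The sharp RPI can be solved explicitly in simple cases. For $H=0$ it gives
$\Psi_T(y)=e^{y/2}1_{\{\ell(A)\ge y\}}\psi_0$. This is a projection onto the
interval
\[
(A-\bar a)^2\le\bar a^2-\frac y{2\kappa T},\qquad\bar a=\frac{Y_T}{2\sqrt\kappa\,T}.
\]
A sharp window of finite, random width thus survives the limit, although
$\Delta\to\infty$.

For the position measurement of a free particle, a Gaussian $\psi_0$ gives
Gaussians $\psi^\eta_t\propto\exp(-\sigma_tq^2+\dots)$ with
$\dot\sigma=\kappa(1+i\eta)-2i\sigma^2/m$. Eq.~\eqref{sharpsol} is then a
single integral over Gaussian packets. The position variance of the component
$\eta$ tends to
\[
\big[4m\kappa\,(\eta+\sqrt{1+\eta^2}\,)\big]^{-1/2},
\]
which is the usual localization width at $\eta=0$. This component is heated at
the rate $\kappa(1+\eta^2)/2m$. The Cauchy law has no second moment, so in the
continuum limit a sharp corridor makes the mean kinetic energy infinite for
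every $T>0$.

\section{Derivation}

We expand the weight in product weights and show that, after the RPI is
applied, their overlaps agree with those predicted by the WE.

\paragraph{Weak solutions.}
For a real step function $b$ on $[0,T]$ put $e_b(Y)=\exp(i\int b\,dY)$. The
vectors $e_b\varphi$, $\varphi\in\mathcal H$, are total among square-integrable
$\mathcal H$-valued Wiener functionals. On $\mathcal D$ we have
$\|L_\eta\varphi\|^2=-2\operatorname{Re}\langle\varphi,G_\eta\varphi\rangle$.
Hence $L_\eta$ has relative bound zero with respect to $G_\eta$, and
$G_\eta+ibL_\eta-b^2/2$ is dissipative for every real constant $b$. By (R1) it
generates a contraction semigroup and has $\mathcal D$ as a core. A weak
solution of Eq.~\eqref{fibre} (cf.~\cite{Hol96}) is the functional determined by
\begin{equation}\label{weak}
\E[e_b\psi_T^\eta]=\mathcal T\exp\Big(\int_0^T
\big[G_\eta+ib(t)L_\eta-\tfrac12b(t)^2\big]dt\Big)\psi_0 ,
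\end{equation}
where the right side is a finite time-ordered product of semigroups. Strong
and mild solutions satisfy Eq.~\eqref{weak} by Ito's formula.

\paragraph{The output.}
Since $I<\infty$, the function $w=e^{-V/2}$ lies in $H^1(\R)$ and vanishes at
infinity. Both $V'e^{-V}$ and $V'(V-v)e^{-V}$ are derivatives of functions
that vanish at infinity. Therefore
\begin{equation}\label{orth}
\E\zeta=0,\qquad\E\zeta^2=1,\qquad\E[\zeta\,(V-v)]=0 .
\end{equation}

\begin{lemma}\label{bridge}
For independent $z_k$ with density $e^{-V}$,
\[
c_n\lambda_n(y)\,\E[J(Y^n)\,|\,S=y]-\gamma_n(y)^2\,\E J(Y)\to0,
\]
uniformly in almost every $y$ and in $1$-Lipschitz $J$ with $|J|\le1$.
\end{lemma}

\begin{proof}
Let $0<\delta<1/4$ and $j=\lfloor(1-\delta)n\rfloor$, and let $S_j$ be the sum
of the first $j$ terms of $S$. Consider the conditional law given $S=y$,
multiplied by $c_n\lambda_n(y)$. Relative to their unconditioned law, the last
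$n-j$ variables have the density $c_n\lambda_j(y-S+S_j)$. It is uniformly
bounded by Eq.~\eqref{llt}. By Doob's inequality, stopping $Y^n$ at time
$j\eps$ thus changes the first term by $O(\sqrt\delta)$. The same holds for
stopping $Y$ in the second term.

The first $j$ variables have the relative density
\[
c_n\lambda_{n-j}(y-S_j)=\delta^{-1/2}e^{-(y-S_j)^2/(2\delta ns^2)}+o(1),
\]
uniformly. By Donsker's theorem and Eq.~\eqref{orth}, the stopped path and
$S_j/(s\sqrt n)$ converge jointly to a stopped Wiener path and an independent
centred normal variable of variance $1-\delta$. Expectations converge uniformly
over bounded equicontinuous families. The Gaussian factor averages to
$\gamma_n(y)^2$. Finally let $\delta\to0$.
\end{proof}

\paragraph{Product weights.}
Put $w_\eta=w\,e^{-i\eta(V-v)/2}$ and
$\Omega_\eta(z)=\prod_kw_\eta(z_k)=\Omega_0(z)e^{-i\eta S/2}$. Define the vector
\[
K_n(\eta',\eta,b)=\int\overline{\Omega_{\eta'}(z)}\;e_b(Y^n)\,
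(\mathcal U\Omega_\eta)(z)\,dz\ \in\mathcal H .
\]

\begin{lemma}\label{overlap}
(a) If $\eta_n\to\eta$ and $u\in\R$, then
\[
K_n(\eta_n+2u\sqrt\eps,\eta_n,b)\to e^{-Ts^2u^2/2}\,\E[e_b\psi_T^\eta].
\]
(b) For each $M$ and $b$ there are $C_1,C_2>0$ such that, whenever $\eta$ and
$\eta'=\eta+2u\sqrt\eps$ lie in $[-M,M]$,
\[
\|K_n(\eta',\eta,b)\|\le\exp\big[-T(C_1|u|-C_2)_+^2/2\big].
\]
\end{lemma}

\begin{proof}
The integral factorizes:
\[
K_n=Q_n(A)e^{-iH\eps}\cdots Q_1(A)e^{-iH\eps}\psi_0,\qquad
Q_k(x)=\langle\omega_1,\omega_2\rangle_{L^2(\R)} .
\]
Here $\omega_1=e^{-i\sqrt\eps X}w_\eta$ and $\omega_2=w_\eta(\cdot-hx)$, where
$X=u(V-v)+b_k\zeta$ and $b_k$ is the mean of $b$ on the $k$th slice. In
particular $|Q_k|\le1$.

(a) We have $\partial w_\eta=-\frac12(1+i\eta)V'w_\eta$, so $w_\eta\in H^1(\R)$
depends continuously on $\eta$. The following expansions therefore remain
valid when $\eta$ is replaced by $\eta_n\to\eta$. Write
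\[
Q_k-1=(\langle\omega_1,w_\eta\rangle-1)+(\langle w_\eta,\omega_2\rangle-1)
+\langle\omega_1-w_\eta,\omega_2-w_\eta\rangle .
\]
The first term is $\E e^{i\sqrt\eps X}-1=-\eps(s^2u^2+b_k^2)/2+o(\eps)$, by
Eq.~\eqref{orth}. Since $\langle w_\eta,\partial w_\eta\rangle=0$, the second
term equals
\[
-h^2x^2\int_0^1(1-\tau)\langle\partial w_\eta,\partial w_\eta(\cdot-\tau hx)\rangle\,d\tau
=-\eps\kappa(1+\eta^2)x^2/2+o(\eps).
\]
In the third term the two vectors, divided by $\sqrt\eps$, converge in $L^2$ to
$-iXw_\eta$ and $\sqrt\kappa(1+i\eta)x\zeta w_\eta$. That term is thus
$i\eps b_k\sqrt\kappa(1+i\eta)x+o(\eps)$. The same expressions give
$|Q_k(x)-1|\le C\eps(1+x^2)$ for all $x$.

On an interval where $b$ is constant, dominated convergence now yields
\[
\eps^{-1}\big[Q_k(A)e^{-iH\eps}-1\big]\varphi\to
\big[G_\eta+ibL_\eta-\tfrac12b^2-\tfrac12s^2u^2\big]\varphi
\qquad(\varphi\in\mathcal D).
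\]
We apply the Chernoff--Kurtz theorem \cite[Thm.~1.6.5]{EK86}: if $Z_n$ are
contractions and $(Z_n-1)/\eps$ converges on a core to the generator $G$ of a
contraction semigroup, then $Z_n^{\lfloor t/\eps\rfloor}\to e^{tG}$ strongly,
uniformly for bounded $t$. The finitely many slices that contain a jump of $b$
give factors tending strongly to $1$. Comparison with Eq.~\eqref{weak} proves
(a).

(b) On unit vectors use the pseudometric
\[
d(\omega,\omega')=\min_\theta\|\omega-e^{i\theta}\omega'\|
=(2-2|\langle\omega,\omega'\rangle|)^{1/2},
\]
and put $d_*=d(\omega_1,\omega_2)$. Taking absolute values gives
$\|w(\cdot-hx)-w\|\le d_*$. The map $t\mapsto t^{1+i\eta}$ on $[0,\infty)$ has
the Lipschitz constant $\sqrt{1+\eta^2}$, so
$d(\omega_2,w_\eta)\le\sqrt{1+M^2}\,d_*$. Also
$d(\omega_1,w_{\eta'})\le|b_k|\sqrt\eps$. Hence
\[
d(w_\eta,w_{\eta'})\le(1+\sqrt{1+M^2})\,d_*+\sqrt\eps\,\sup|b| .
\]
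On the other hand, $V(z_k)$ is non-lattice and has finite positive variance.
So there is $C_0>0$ with
\[
d(w_\eta,w_{\eta'})^2=2-2\,\big|\E e^{iu\sqrt\eps(V-v)}\big|\ge C_0u^2\eps
\qquad(|u|\sqrt\eps\le M).
\]
It follows that $d_*\ge\sqrt\eps\,(C_1|u|-C_2)_+$, uniformly in $x$. Since
$|Q_k|=1-d_*^2/2\le e^{-d_*^2/2}$, this proves (b).
\end{proof}

Part (a) with $u=0$ holds for every sequence $\eta_n\to\eta$. Hence its limit
is continuous in $\eta$, that is, $\psi^\eta_T$ is weakly continuous. Its
mean-square norm is constant by (R2), so it is mean-square continuous. In
particular $f\mapsto\Psi_T^f$ is a well-defined isometry.

\paragraph{Superpositions.}
Fix $M$. By continuity and a partition of unity, $\psi_T^\eta$ can be
approximated in mean square, uniformly for $|\eta|\le M$, by finite sums
\[
\theta^\eta(Y)=\sum_j\mu_j(\eta)\,\overline{e_{b_j}(Y)}\,\varphi_j
\]
with continuous $\mu_j$ and $\varphi_j\in\mathcal H$. For $g\in L^2(\R)$ with
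$\tilde g$ supported in $[-M,M]$, put $W^g=\sqrt{c_n}\,\Omega_0\,g(S)$. Define
$\Theta^g(Y,y)$ by Eq.~\eqref{sup} with $\tilde g$ and $\theta^\eta$ in place
of $\tilde f$ and $\psi_t^\eta$.

\begin{lemma}\label{schur}
For every such $\theta$,
\[
\limsup_n\sup_{\|g\|\le1}\big\|\mathcal UW^g-\sqrt{c_n}\,\Omega_0\,\Theta^g(Y^n,S)\big\|^2
\le\sup_{|\eta|\le M}\E\|\psi_T^\eta-\theta^\eta\|^2 .
\]
\end{lemma}

\begin{proof}
The vector on the left is $(c_n/4\pi)^{1/2}\int\tilde g(\eta)R^\eta_n\,d\eta$,
where $R_n^\eta=\mathcal U\Omega_\eta-\Omega_\eta\theta^\eta(Y^n)$. By Schur's
test its squared norm is at most
\begin{equation}\label{row}
\sup_{|\eta|\le M}\frac{c_n}{4\pi}\int_{-M}^M|\langle R_n^{\eta'},R_n^\eta\rangle|\,d\eta' .
\end{equation}
Expand the scalar product into four terms. Lemma~\ref{overlap} applies to the
two mixed terms. Its special case $H=A=0$ applies to the other two, because
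$\langle\mathcal U\Omega_{\eta'},\mathcal U\Omega_\eta\rangle
=\langle\Omega_{\eta'},\Omega_\eta\rangle$. Using (R2), we find for
$\eta_n\to\eta$ and $\eta_n'=\eta_n+2u\sqrt\eps$, both in $[-M,M]$,
\[
\langle R_n^{\eta_n'},R_n^{\eta_n}\rangle\to
e^{-Ts^2u^2/2}\,\E\|\psi_T^\eta-\theta^\eta\|^2 .
\]
Part (b) supplies an integrable majorant in $u$. Moreover
$c_n\,d\eta'/4\pi=s\sqrt{T/2\pi}\,du$, and $e^{-Ts^2u^2/2}$ has integral $1$ in
this measure. Apply dominated convergence along convergent subsequences of
points $\eta_n$ that approach the supremum in \eqref{row}.
\end{proof}

\begin{proof}[Proof of the Theorem]
Fix $0<\delta<1$. By (C1) and (C2), choose $R$ and $M$ such that, for all $n$,
\[
\int_{|y|>R\sqrt n}|f_n|^2dy\le\delta^2,\qquad\pi_n\{|\eta|>M-1\}\le\delta^2 .
\]
Schwartz functions with compactly supported Fourier transform are uniformly
dense in $C_0(\R)$. Choose one, $\chi$, such that $\chi(x)e^{-x^2/4s^2}$ is
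within $\delta$ of $1$ on $[-R,R]$ and has modulus at most $2$ everywhere. Let
$f_n^\flat$ be $f_n$ with its Fourier transform cut off to $|\eta|\le M-1$, and
set
\[
g_n(y)=\chi(y/\sqrt n)\,f_n^\flat(y).
\]
Then $\|g_n\|\le\|\chi\|_\infty$ and $\|\gamma_ng_n-f_n\|\le6\delta$. For
large $n$, $\tilde g_n$ is supported in $[-M,M]$. Choose $\theta$ with
$\E\|\psi^\eta_T-\theta^\eta\|^2\le\delta^2/\|\chi\|_\infty^2$ on $[-M,M]$, and
write $\Theta_n=\Theta^{g_n}$.

The weight $W^{g_n}$ has the edge profile $\sqrt{c_n\lambda_n}\,g_n$. By
Eq.~\eqref{llt}, $\|W_n-W^{g_n}\|\le6\delta+o(1)$. Lemma~\ref{schur} then gives
\begin{equation}\label{left}
\big\|\psi^n-\sqrt{c_n}\,\Omega_0\,\Theta_n(Y^n,S)\big\|\le7\delta+o(1).
\end{equation}

On the side of the WE, let norms refer to Wiener measure times $dy$. We have
$\|\Theta_n-\Psi_T^{g_n}\|\le\delta$ and
$\|\Psi_T^{\gamma_ng_n}-\Psi_T^{f_n}\|\le6\delta$. Multiplication by $\gamma_n$
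is convolution in $\eta$ with a Gaussian probability density of width
$O(n^{-1/2})$. Since $\psi_T^\eta$ is bounded and locally uniformly continuous
in mean square, $\|\gamma_n\Psi_T^{g_n}-\Psi_T^{\gamma_ng_n}\|\to0$. Hence
\begin{equation}\label{right}
\big\|\Psi_T^{f_n}-\gamma_n\Theta_n\big\|\le7\delta+o(1).
\end{equation}

For $J$ as in the Theorem put
$J^\sharp(Y,y,\varphi)=\|\varphi\|^2J(Y,y,\varphi/\|\varphi\|)$, with
$J^\sharp=0$ at $\varphi=0$. Replacing $\varphi$ by $\varphi'$ changes
$J^\sharp$ by at most $3(\|\varphi\|+\|\varphi'\|)\|\varphi-\varphi'\|$. Write
$J_{n,y}(Y)=J^\sharp(Y,y,\Theta_n(Y,y))$. By \eqref{left}, \eqref{right} and
the Cauchy--Schwarz inequality,
\begin{align*}
\int J\,dP_n&=\int c_n\lambda_n(y)\,\E[J_{n,y}(Y^n)\,|\,S=y]\,dy+O(\delta)+o(1),\\
\int J\,dP^{f_n}&=\int\gamma_n(y)^2\,\E J_{n,y}(Y)\,dy+O(\delta)+o(1),
\end{align*}
with absolute constants in $O(\delta)$. Each $e_{b_j}$ is Lipschitz on
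$C[0,T]$. So the supremum and the Lipschitz constant of $J_{n,y}$ are at most
$C_\theta\sum_j|g_{n,j}(y)|^2$, where $\tilde g_{n,j}=\mu_j\tilde g_n$. The
integral of this bound over $y$ is bounded in $n$. By Lemma~\ref{bridge} the
two main terms differ by $o(1)$, uniformly in $J$. Let $\delta\to0$.
\end{proof}

\paragraph{Regular pairs.}
For bounded $A$, $G_\eta$ is a bounded dissipative perturbation of $-iH$. In
the interaction picture Eq.~\eqref{fibre} has bounded coefficients, and Ito's
formula gives (R2). For $H=0$, $G_\eta$ is self-adjoint and nonpositive, and
the solution is the one written in the proof of Corollary~\ref{mix}.

For the position measurement put $\kappa'=\kappa(1+\eta^2)$. On $C_c^\infty(\R)$
the operator $iG_\eta=H-i\kappa'q^2/2$ has its numerical range in the closed
fourth quadrant. A vector $\varphi$ orthogonal to the range of $iG_\eta+1$
solves $\varphi''=2m(\Phi+1+i\kappa'q^2/2)\varphi$. Then $|\varphi|^2$ is convex
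and integrable, so $\varphi=0$. The deficiency index is constant outside the
quadrant, so $1-G_\eta$ has dense range. The Lumer--Phillips theorem gives
(R1).

For (R2) we use the criterion of Fagnola and Mora \cite[Sect.~2.1]{FM13}. Let
$N\ge1$ be self-adjoint, and let $G$ and $L$ be $N$-bounded with
$2\operatorname{Re}\langle\varphi,G\varphi\rangle+\|L\varphi\|^2=0$ on $D(N)$.
Suppose that, on a core of $N^2$,
\[
2\operatorname{Re}\langle N^2\varphi,G\varphi\rangle+\|NL\varphi\|^2\le C\|N\varphi\|^2 .
\]
Then $d\psi=G\psi\,dt+L\psi\,dY$ has, for $\psi_0\in D(N)$, a strong solution
with constant mean-square norm. Take $N=p^2+q^2$ and the Schwartz space as the
core. The left side equals
\[
2\operatorname{Im}\langle N\varphi,[N,H]\varphi\rangle
+\kappa'\langle\varphi,(4p^2+2N)\varphi\rangle .
\]
The commutator $[N,H]=-\Phi''-2i\Phi'p+i(qp+pq)/m$ is $N$-bounded, so the
criterion applies. General $\psi_0$ follow by density.

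\section{Concluding remarks}

Several ingredients have earlier sources. Fourier decomposition of a sharp
constraint on a path functional, and its reading as an extra pointer
coordinate, were used in Refs.~\cite{Har91,SS05}. Convergence of repeated
interactions through semigroups and exponential vectors is the method of
Refs.~\cite{BvH08,BGL18}. The Cauchy representation of $\erfc$ is Craig's
formula \cite{Cra91}, and the inequality in the Proposition is of the
Bell--Wigner type \cite{Wig70}. Equations of the form \eqref{fibre} are those
of Belavkin's filtering theory \cite{Bel89}.

The replacement of a sharp corridor by a Gaussian may look like an instance of
the equivalence of ensembles. Indeed, a few coordinates of a random point on a
high-dimensional sphere are nearly Gaussian \cite{DF87}, and
Lemma~\ref{bridge} expresses this for the output of an undisturbed meter. The
equivalence fails for the quantum state because the back-action is governed
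by the pointers' momenta. These retain the edge of the corridor in the form of
the variable $\eta$.

The Theorem gives no rate of convergence. It requires $I<\infty$, so it does
not cover the cusps $r\le1/2$ or the uniform corridor $r=\infty$. The latter is
a product of hard walls, of the kind studied in Ref.~\cite{Sok17}. The
Proposition applies to these corridors as well.

\end{document}
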